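\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\relint}{relint}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A note on hyperplane symmetries and Kalai's $3^d$ Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Kalai's conjecture predicts at least $3^d$ faces for every centrally symmetric $d$-polytope $C$.
    We prove it when $C$ is symmetric about $d$ hyperplanes with linearly independent normals, at arbitrary
    angles, and when $C$ is symmetric about $d-5$ hyperplanes with orthogonal normals. With no hyperplane
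    symmetry at all, we deduce from the symmetric Mahler inequality that $C$ has more than $2.329^d$ faces.
\end{abstract}
\maketitle

Throughout this note, $C \subset \mathbb{R}^d$ is a convex polytope of dimension $d$ with $C=-C$.
We use the following terms.

\begin{defn}
    A \emph{face} of a polytope $P$ is either $P$ itself or the nonempty intersection of $P$ with a supporting
    hyperplane. The number of faces is $N(P)$. We call $P$ \emph{symmetric about} a linear subspace $U$ if it is
    preserved by the map $x+z \mapsto x-z$, where $x \in U$ and $z \in U^\perp$.
\end{defn}

Our subject is the following problem from \cite{kalai}.

\begin{conj}[Kalai]
    \label{conj:kalai}
    $N(C) \geq 3^d$.
\end{conj}

Stanley \cite{stanley} settled Conjecture~\ref{conj:kalai} for simplicial polytopes, and it holds for the Hansen
polytopes of split graphs \cite{split}. It is true for $d \le 4$ by \cite{4d}, and for $d=5$ by the recent
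computer-assisted proofs in \cite{kitamura,5d}. Chambers and Portnoy \cite{CP} proved it when $C$ is symmetric about
$d$ hyperplanes with orthogonal normals. Sanyal and Winter \cite{SW} did so independently, and also treated locally
anti-blocking polytopes.

For arbitrary $C$, Bondarenko and Poliakova \cite{BP} obtained $N(C) > 2.01^d$ from an inequality of Winter
\cite{winter} and Kuperberg's bound $\vol(C)\vol(C^\circ) \geq \pi^d/d!$ \cite{kuperberg}, where $C^\circ$ is the polar
of $C$. Their proof gives $(12\sqrt3)^{d/4} \approx 2.135^d$ if Kuperberg's bound is replaced by the symmetric Mahler
inequality
\begin{equation}
    \label{eq:mahler}
    \vol(C)\vol(C^\circ) \geq 4^d/d!,
\end{equation}
which is Theorem~1.1 of the preprint \cite{mahler}.

Our main theorem improves on both the result of \cite{CP} and these bounds.

\begin{thm}
    \label{thm:main}
    Let $C$ be symmetric about a possibly empty family of hyperplanes whose normals span a $k$-dimensional subspace
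    $U$, and let $C$ be symmetric about $U$.
    \begin{enumerate}
        \item If $k \geq d-5$, then $N(C) \geq 3^d$.
        \item For every $k$,
            $$ N(C) \geq 3^k \Bigl(12+\frac{2}{\pi}\Bigr)^{(d-k)/3} \geq 3^k \cdot 2.329^{\,d-k}. $$
    \end{enumerate}
\end{thm}

Symmetry about $U$ is automatic if $k=d$ or $k=0$. It is also automatic if the normals are pairwise orthogonal, since
the map in question is then minus the product of the reflections. Hence:
\begin{itemize}
    \item Conjecture~\ref{conj:kalai} holds if $C$ is symmetric about any $d$ hyperplanes with linearly independent
    normals.
    \item It holds if $C$ is symmetric about $d-5$ hyperplanes with orthogonal normals.
    \item Every $C$ has at least $2.329^d$ faces.
\end{itemize}

Part (1) uses the conjecture in dimensions up to $d-k$, so the case $k=d$ does not depend on \cite{4d,kitamura,5d}.
Part (2) uses \eqref{eq:mahler}. With Kuperberg's bound alone it holds with $3\pi+\frac12$ in place of
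$12+\frac2\pi$, which gives the base $2.149$. We do not prove the full conjecture. We also note that \cite{BP} reports,
without proof, a bound of $2.4^d$ from an AI-generated argument which its authors had not yet digested. Our bound for
$k=0$ is below that figure, but to our knowledge it is the best for which a proof has been given.

Lemma~\ref{lem:split} develops the ray argument of \cite{CP}. The passage from coordinate reflections to general
reflection groups was made for Mahler's problem by Barthe and Fradelizi \cite{BF}. Lemma~\ref{lem:marking} and its
proof are due to Bondarenko and Poliakova, and Lemma~\ref{lem:facets} is a one-step form of Winter's inequality. The new
points in part (2) are the encoding in Lemma~\ref{lem:chains}, and stopping Winter's recursion early by means of the
Blaschke--Santal\'o inequality.

We write $b_F$ for the barycenter of a face $F$, and $\lin F$ for the linear subspace parallel to $F$. If $F \neq C$ is
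a face of $C$, then $F^\diamond$ is the dual face of $C^\circ$, so that $\lin F^\diamond = (\spn F)^\perp$. The smallest
face containing $F$ and $F'$ is $F \vee F'$. Every interval $[A,B]$ of faces is the face lattice of a polytope
\cite{ziegler}. In particular, $B$ is the join of its atoms, $A$ is the intersection of its coatoms, and if
$\dim B - \dim A = 2$, then exactly two faces lie strictly between $A$ and $B$.

\medskip

We begin with the symmetries; see \cite{humphreys} for the standard facts on reflection groups. The given reflections
generate a finite reflection group of rank $k$. It has a reflection subgroup $W$ of rank $k$ whose irreducible factors
all have type $A_n$, or type $I_2(q)$ with $q$ odd. Indeed, $B_n$, $F_4$, $H_3$, $H_4$, $D_n$ with $n$ even, and
$I_2(q)$ with $q$ even each have an orthogonal basis of roots. For odd $n$, $D_n$ contains $A_3 \times A_1^{n-3}$.
Finally, $E_6$, $E_7$ and $E_8$ contain $A_2^3$, $A_7$ and $A_8$ respectively \cite{BdS}.

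Fix a set $\Delta$ of simple roots of $W$. It is a basis of $U$, and each component of its Coxeter graph is a path.
If $w_0$ is the longest element of $W$, then
$$ g = -w_0 $$
permutes $\Delta$ and reverses each of these paths. Since $C=-C$, the map $g$ preserves $C$. We write $r_\alpha$ for the
reflection with root $\alpha$, $W_J$ for the group generated by the $r_\alpha$ with $\alpha \in J$, and $\rho$ for the
symmetry about $U$.

\begin{defn}
    A face $F$ of $C$ or of $C^\circ$ has \emph{type} $S \subset \Delta$ if $\alpha \cdot b_F > 0$ for $\alpha \in S$
    and $\alpha \cdot b_F = 0$ for $\alpha \in \Delta \setminus S$.
\end{defn}

The closed fundamental chamber meets each $W$-orbit of points exactly once. So distinct faces of $C$ which have a type
lie in distinct orbits, and the orbit of a face of type $S$ has $[W : W_{\Delta \setminus S}]$ elements.

\begin{lem}
    \label{lem:types}
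    Let $F$ be a face of $C$ or of $C^\circ$, and let $\alpha \in \Delta$.
    \begin{enumerate}
        \item If $\alpha \cdot b_F \neq 0$, then $\alpha \cdot x$ has the sign of $\alpha \cdot b_F$ for every
        $x \in \relint F$.
        \item If $\alpha \cdot x \geq 0$ on $F$, with strict inequality somewhere, then $\alpha \cdot b_F > 0$.
        \item If $F$ is a proper face of type $S$, then $F^\diamond$ has type $S$.
    \end{enumerate}
\end{lem}
\begin{proof}
    If $\relint F$ meets $\alpha^\perp$, then $r_\alpha F = F$, and so $\alpha \cdot b_F = 0$. This gives (1), and
    shows that $r_\alpha F = F$ exactly when $\alpha \cdot b_F = 0$. Part (2) holds because $b_F \in \relint F$.

    For (3), note that $r_\alpha$ preserves $F$ if and only if it preserves $F^\diamond$. If it preserves neither, put
    $x = b_F$ and $y = b_{F^\diamond}$. Then $r_\alpha x \notin F$, so $y \cdot r_\alpha x < y \cdot x$. This says
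    that $(\alpha \cdot x)(\alpha \cdot y) > 0$.
\end{proof}

The next lemma adds a root to the type of a face without disturbing the distant roots.

\begin{lem}
    \label{lem:split}
    Let $F$ be a face of $C$ of type $S$, let $J$ be a connected component of $\Delta \setminus S$, and let
    $\emptyset \neq T \subset J$. Then $C$ has a face $X$ of some type $S'$ such that:
    \begin{enumerate}
        \item $S' \subset S \cup T$ and $S' \cap T \neq \emptyset$.
        \item $S'$ contains each root of $S$ which is orthogonal to $J$.
        \item Each orthogonal symmetry of $C$ which preserves $F$, $J$ and $T$ preserves $X$.
    \end{enumerate}
\end{lem}
\begin{proof}
    For $\alpha \in J$, the reflection $r_\alpha$ preserves $\lin F$, so $\alpha$ lies in $\lin F$ or is orthogonal to
    it. As $J$ is connected, the same alternative holds for all $\alpha \in J$.

    Assume first that $J \subset \lin F$. Let $u \in \spn J$ satisfy $\alpha \cdot u = 1$ for $\alpha \in T$ and
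    $\alpha \cdot u = 0$ for $\alpha \in J \setminus T$. Let $p = b_F + tu$, with $t>0$, be the last point of $F$ on
    the ray from $b_F$ in the direction $u$. Let $X$ be the face with $p \in \relint X$. It is a proper face of $F$,
    and (3) is clear.

    By Lemma~\ref{lem:types}(1), each $\alpha \in S$ is nonnegative on $F$, and so at $p$. Also $\alpha \cdot p = t$
    for $\alpha \in T$, and $\alpha \cdot p = 0$ for the simple roots outside $S \cup T$. By
    Lemma~\ref{lem:types}(1) again, $X$ has a type $S' \subset S \cup T$. If $\alpha \in S$ is orthogonal to $J$, then
    $\alpha \cdot p = \alpha \cdot b_F > 0$, so $\alpha \in S'$ by Lemma~\ref{lem:types}(2). If $S'$ missed $T$, then
    $W_J$ would preserve $X$. Then $X$ would contain the average of the $W_J$-orbit of $p$, which is $b_F$. This is
    impossible for a proper face of $F$.

    Now assume that $J$ is orthogonal to $\lin F$, so that $F \neq C$. Since $J$ is also orthogonal to $b_F$, we have
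    $J \subset \lin F^\diamond$. Apply the first case to the face $F^\diamond$ of $C^\circ$, and let $X$ be the dual of
    the result. By Lemma~\ref{lem:types}(3), it has the required properties.
\end{proof}

We record only the first and last root of a type on each path.

\begin{defn}
    Let $\alpha_1, \dots, \alpha_n$ be a component of $\Delta$, listed along the path, and put $\nu = n+1$. A
    \emph{label} for it is either $\emptyset$, or a pair of integers $(a,b)$ with $1 \le a \le b \le n$ such that
    $$ a = b \qquad \text{or} \qquad a < \nu/2 < b. $$
    The \emph{weight} of $\emptyset$ is $1$, and that of $(a,b)$ is $\nu!/(a!\,(b-a)!\,(\nu-b)!)$. A type $S$
    \emph{carries} the label $(a,b)$ if $a$ and $b$ are the least and greatest $i$ with $\alpha_i \in S$. It carries
    $\emptyset$ if there is no such $i$.
\end{defn}

\begin{lem}
    \label{lem:weights}
    The labels for a component with $n$ roots have total weight at least $3^n$.
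\end{lem}
\begin{proof}
    The total is $1+2=3$ for $\nu=2$, and $1+14+12=27$ for $\nu=4$. For other $\nu$, consider the vectors in
    $\{+,0,-\}^\nu$ with fewer than $\nu/2$ plus signs and fewer than $\nu/2$ minus signs. Those in which both signs
    occur are counted by the weights of the labels with $a<b$. The others number at most $2^\nu-1$, which is the total
    weight of the remaining labels. The total weight is therefore at least $3^\nu(1-2q_\nu)$, where
    $q_\nu = \mathbb{P}(\xi \geq \nu/2)$ and $\xi$ is binomial with parameters $\nu$ and $1/3$.

    With $h = \lceil \nu/2 \rceil$, we have
    $$ q_{\nu+2} - q_\nu = \tfrac19\, \mathbb{P}(\xi = h-1) - \tfrac49\, \mathbb{P}(\xi = h) < 0, $$
    because $\mathbb{P}(\xi=h)/\mathbb{P}(\xi=h-1) = (\nu-h+1)/(2h) \geq 1/2$. Both $q_3 = 7/27$ and $q_6 = 233/729$
    are less than $1/3$, so $q_\nu < 1/3$ in all remaining cases.
\end{proof}

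\begin{lem}
    \label{lem:labels}
    Choose a label for each component of $\Delta$. Then $C$ has a $\rho$-invariant face whose type carries all of the
    chosen labels.
\end{lem}
\begin{proof}
    We start from the face $C$, which has type $\emptyset$, and apply Lemma~\ref{lem:split} repeatedly. Each
    application changes the type in only one component of $\Delta$. It also preserves $\rho$-invariance, since $\rho$
    fixes every root. There are two rounds.

    In the first round we visit the components with a label $(a,b)$ such that $a<b$. Put
    $j = \max(a, \nu-b) < \nu/2$, let $J$ be the whole component, and let $T = \{\alpha_j, \alpha_{\nu-j}\}$. Since $g$
    preserves $J$ and $T$, every face produced in this round is $g$-invariant, and so is its type. The new type meets
    $T$, and $g$ exchanges the two roots of $T$. Hence the new type meets this component exactly in $T$.

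    In the second round we no longer keep $g$-invariance. A component with label $\emptyset$ or $(j,\nu-j)$ needs no
    change. For a label $(a,a)$, let $J$ be the whole component and $T = \{\alpha_a\}$. For a label $(a,b)$ with
    $a<j$ and $b = \nu-j$, let $J = \{\alpha_1, \dots, \alpha_{j-1}\}$ and $T = \{\alpha_a\}$. As $b > j$, the root
    $\alpha_b$ is orthogonal to $J$. Within this component, the new type thus contains $\alpha_a$ and $\alpha_b$ and is
    contained in $\{\alpha_a, \alpha_j, \alpha_b\}$, so it carries $(a,b)$. In the remaining case $a=j$ and
    $b > \nu-j$, and we argue in the same way with $J = \{\alpha_{\nu-j+1}, \dots, \alpha_n\}$ and $T = \{\alpha_b\}$.
\end{proof}

The directions in $U^\perp$ supply many more faces of each of these types.

\begin{lem}
    \label{lem:fiber}
    Let $\gamma>0$ be such that, for each $j \le d-k$, every centrally symmetric $j$-polytope has at least $\gamma^j$
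    faces. If $C$ has a $\rho$-invariant face $F$ of type $S$, then it has at least $\gamma^{d-k}$ faces of type $S$.
\end{lem}
\begin{proof}
    The polytope $F \cap (b_F + U^\perp)$ is centrally symmetric about $b_F$, and has dimension
    $j = \dim(\lin F \cap U^\perp)$. Its faces correspond to the faces $A \subset F$ whose relative interiors meet
    $b_F + U^\perp$, so there are at least $\gamma^j$ of these. Each root is constant on $b_F + U^\perp$, so each such
    $A$ has type $S$ by Lemma~\ref{lem:types}. If $F = C$, then $j = d-k$ and we are done.

    Otherwise, $\spn F = \mathbb{R} b_F + \lin F$ is $\rho$-invariant and $b_F \in U$. Hence $\spn F$ meets $U^\perp$
    in dimension $j$, and $\lin F^\diamond$ meets it in dimension $d-k-j$. Applying the first paragraph to $F^\diamond$
    and dualizing, we find at least $\gamma^{d-k-j}$ faces $B \supset F$ of type $S$.

    Let $L = (\Delta \setminus S)^\perp$. The faces of $C$ whose relative interiors meet $L$ include $F$ and all of the
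    faces $A$ and $B$. Together with $\emptyset$, they form a lattice isomorphic to the face lattice of $C \cap L$. We
    take meets and joins in this lattice. For each pair $(A,B)$, choose $Y \in [A,B]$ maximal subject to
    $Y \wedge F = A$. Then $Y \vee F = B$. Otherwise some atom $Y'$ of $[Y,B]$ would not lie in $Y \vee F$, so that
    $Y' \wedge (Y \vee F) = Y$ and $Y' \wedge F = A$, against maximality.

    Distinct pairs thus give distinct faces $Y$. Since $A \subset Y \subset B$ and $\relint Y$ meets $L$,
    Lemma~\ref{lem:types} shows that each $Y$ has type $S$.
\end{proof}

We now look for a value of $\gamma$ which works in all dimensions. In the next four lemmas $P$ is an arbitrary polytope.

\begin{defn}
    A \emph{chain} of length $n$ is a sequence $G = (G_0, \dots, G_n)$ of faces of $P$, each a facet of the next. For
    faces $A \subset B$, let $\varphi(A,B)$ be the number of chains from $A$ to $B$, and put
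    $$ \mu(A,B) = \log \frac{\varphi(A,B)}{(\dim B - \dim A)!}. $$
    For $I \subset \{1, \dots, n\}$, a face $X \in [G_0,G_n]$ is \emph{$I$-marked} if
    $$ \dim(X \cap G_j) - \dim(X \cap G_{j-1}) = \begin{cases} 1 & \text{if } j \in I, \\ 0 & \text{if } j \notin I. \end{cases} $$
    The number of $I$-marked faces is $m(G,I)$.
\end{defn}

The following is the argument of \cite[Propositions B and C]{BP}, for the marking that we need.

\begin{lem}
    \label{lem:marking}
    Let $G$ be a uniformly random chain of length $6\ell$ between two fixed faces, where $\ell \geq 1$. Put
    $D_j = G_{j\ell}$ and $I = \{\ell+1, \dots, 2\ell\} \cup \{3\ell+1, \dots, 5\ell\}$. Then
    $$ \E \log m(G,I) \geq \sum_{j=1}^3 \E\, \mu(D_{j-1},D_j). $$
\end{lem}
\begin{proof}
    Write $I = \{i_1 < \dots < i_{3\ell}\}$ and $I_t = \{1, \dots, t\} \cup \{i_{t+1}, \dots, i_{3\ell}\}$. Then
    $I_0 = I$ and $m(G,I_{3\ell}) = 1$. Fix $1 \le t \le 3\ell$, and put $i = i_t$ and
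    $q = \ell \lceil t/\ell \rceil$, so that $t \le q < i$. It is enough to prove
    \begin{equation}
        \label{eq:step}
        \E \log \frac{m(G,I_{t-1})}{m(G,I_t)} \geq \E\, \mu(G_{t-1},G_q) - \E\, \mu(G_t,G_q),
    \end{equation}
    since the sum of these inequalities telescopes to the lemma.

    Condition on $G_0, \dots, G_{t-1}$ and on $G_i, \dots, G_{6\ell}$, and put $A = G_{t-1}$. What remains is a uniform
    chain in $[A,G_i]$; atoms and coatoms will refer to this interval. For an atom $v$, let $w(v)$ count the faces
    $X \subset G_{6\ell}$ with $X \cap G_i = v$ which satisfy the marking condition for $I$ at every $j > i$. We have
    $w(v) \geq 1$, because any face of $G_{j-1}$ is a facet of some face of $G_j$ not contained in $G_{j-1}$. For a
    coatom $K$ and an atom $v$, put
    $$ Z(K) = \sum_{v' \not\subset K} w(v'), \qquad c(v) = \min_{K \not\supset v} Z(K). $$
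    By definition, $m(G,I_t) = w(G_t)$ and $m(G,I_{t-1}) = Z(G_{i-1})$.

    For $j = i-1, \dots, t$ in turn, replace $G_j$ by the other face $G_j'$ between its two current neighbors. This
    permutes the chains, so $G_t'$ has the same distribution as $G_t$. We have $G_{i-1}' \not\subset G_{i-1}$. Since
    $G_j' \vee G_j = G_{j+1}'$, downward induction gives $G_t' \not\subset G_{i-1}$. Thus $Z(G_{i-1}) \geq c(G_t')$, and
    \begin{equation}
        \label{eq:swap}
        \E \log Z(G_{i-1}) \geq \E \log c(G_t).
    \end{equation}

    Next, every $H \in [A,G_i]$ satisfies
    \begin{equation}
        \label{eq:rank}
        \sum_{v \subset H} \frac{w(v)}{c(v)} \le \dim H - \dim A.
    \end{equation}
    Indeed, if $H \neq A$, choose $K$ to minimize $Z$ among the coatoms not containing $H$. The atoms in $H$ but not in
    $K$ have $c(v) = Z(K)$, so together they contribute at most $1$. The others lie in $H \cap K$, and
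    \eqref{eq:rank} follows by induction on $\dim H$.

    Given $G_q = H$, an atom $v \subset H$ equals $G_t$ with probability
    $$ \frac{\varphi(v,H)}{\varphi(A,H)} = \frac{e^{\mu(v,H) - \mu(A,H)}}{\dim H - \dim A}. $$
    So \eqref{eq:rank} gives
    $$ \E \Bigl[ \frac{w(G_t)}{c(G_t)}\, e^{\mu(A,G_q) - \mu(G_t,G_q)} \Bigr] \le 1. $$
    Jensen's inequality and \eqref{eq:swap} now give \eqref{eq:step}, after averaging over the conditioning.
\end{proof}

\begin{lem}
    \label{lem:chains}
    For $\ell \geq 1$, the number of chains of length $6\ell$ in $P$ is at most $N(P)^3 (\ell!)^6$.
\end{lem}
\begin{proof}
    Keep the notation of Lemma~\ref{lem:marking}, and let $X$ be $I$-marked. For $j \in I$ we have
    $(X \cap G_j) \vee G_{j-1} = G_j$, and for $j \notin I$ we have $X \cap G_j = X \cap G_{j-1}$. It follows that
    \begin{equation}
        \label{eq:up}
        X \vee D_3 = D_5, \qquad X \cap D_1 = D_0, \qquad (X \cap D_3) \vee D_1 = D_2.
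    \end{equation}
    The interval $[D_0,D_6]$ with its order reversed is again a face lattice. Let $m^*(G,I)$ count the faces $X^*$
    which are $I$-marked for the reversed chain in this reversed interval. They satisfy
    \begin{equation}
        \label{eq:down}
        X^* \cap D_3 = D_1, \qquad X^* \vee D_5 = D_6, \qquad (X^* \vee D_3) \cap D_5 = D_4.
    \end{equation}
    By \eqref{eq:up} and \eqref{eq:down}, the triple $(D_3,X,X^*)$ determines first $D_1$ and $D_5$, and then all of
    $D_0, \dots, D_6$.

    Exactly $\prod_{j=1}^6 \varphi(D_{j-1},D_j)$ chains pass through given faces $D_0, \dots, D_6$. Each such chain $G$
    shows that at least $m(G,I)\, m^*(G,I)$ triples lead to these faces. Therefore
    $$ N(P)^3 \geq \sum_G \frac{m(G,I)\, m^*(G,I)}{\prod_{j=1}^6 \varphi(D_{j-1},D_j)}
       = \frac{1}{(\ell!)^6} \sum_G e^{R(G)}, $$
    where the sums run over all chains of length $6\ell$, and
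    $$ R(G) = \log m(G,I) + \log m^*(G,I) - \sum_{j=1}^6 \mu(D_{j-1},D_j). $$
    Fix the ends of $G$. Lemma~\ref{lem:marking} accounts for the terms $j=1,2,3$, and the same lemma in the reversed
    interval accounts for $j=4,5,6$. Thus $\E R(G) \geq 0$, and so $\E e^{R(G)} \geq 1$. Summing over the ends, we see
    that $\sum_G e^{R(G)}$ is at least the number of chains.
\end{proof}

To show that there are many chains, we use volumes. For a polytope $P$ of dimension $n$, put
$$ M(P) = n!\, \vol(P) \vol\bigl((P-P)^\circ\bigr), $$
where the polar is taken in $\lin P$, volumes are $n$-dimensional, and $M = 1$ for a point.

\begin{lem}
    \label{lem:facets}
    If $\dim P = n \geq 1$, then $M(P) \le \frac1n \sum_F M(F)$, where $F$ runs over the facets of $P$.
\end{lem}
\begin{proof}
    We may assume that $P \subset \mathbb{R}^n$. The body $Q = (P-P)^\circ$ consists of the linear functionals $y$ with
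    $\max_P y - \min_P y \le 1$. Almost every $y$ is maximized at a unique vertex of $P$. Let $h_F(y)$ be the distance
    from this vertex to the hyperplane of $F$. Cutting $P$ into pyramids with this vertex as apex, and integrating over
    $Q$, we get
    $$ \vol(P) \vol(Q) = \frac1n \sum_F \vol(F) \int_Q h_F(y)\, dy. $$

    Fix $F$, and choose coordinates with $F \subset \{x_n = 0\}$ and $P \subset \{x_n \geq 0\}$. Write
    $y = (y',\sigma)$ and $\|y'\| = \max_F y' - \min_F y'$. For fixed $y'$, the function $\psi(\sigma) = \max_P y$ is
    convex, and $\psi'(\sigma) = h_F(y)$ wherever the latter is defined. On the interval of those $\sigma$ for which
    $y \in Q$, we have
    $$ \max_F y' \le \psi(\sigma) \le 1 + \min_P y \le 1 + \min_F y'. $$
    This interval is thus empty if $\|y'\| > 1$, and otherwise the integral of $\psi'$ over it is at most $1 - \|y'\|$.
    Consequently
    $$ \int_Q h_F(y)\, dy \le \int_{\|y'\| \le 1} (1 - \|y'\|)\, dy' = \frac1n \vol\bigl((F-F)^\circ\bigr). $$
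    Substituting this above and multiplying by $n!$ proves the lemma.
\end{proof}

\begin{lem}
    \label{lem:volume}
    Every $n$-dimensional polytope $P$ satisfies
    $$ N(P)^3 \geq \Bigl(6 + \frac1\pi\Bigr)^n M(P). $$
\end{lem}
\begin{proof}
    Let $F$ be an $s$-dimensional polytope. The Brunn--Minkowski inequality gives $\vol(F) \le 2^{-s} \vol(F-F)$. The
    Blaschke--Santal\'o inequality says that $\vol(K)\vol(K^\circ)$ is largest, among origin-symmetric convex bodies
    $K$, for the ball (see \cite{schneider} for both). Hence
    $$ M(F) \le \frac{s!}{2^s} \cdot \frac{\pi^s}{\Gamma(s/2+1)^2} \le \pi^s. $$
    Suppose that $n = s + 6\ell$ with $s \geq 0$ and $\ell \geq 1$. We apply Lemma~\ref{lem:facets} until we reach
    dimension $s$, and then use Lemma~\ref{lem:chains}:
    \begin{equation}
        \label{eq:finite}
        M(P) \le \frac{s!}{n!} \sum_{G :\, G_{6\ell} = P} M(G_0) \le \frac{\pi^s\, s!\, (\ell!)^6}{n!}\, N(P)^3.
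    \end{equation}

    Both $N$ and $M$ are multiplicative under Cartesian products. For $M$, this is because the polar of a product of
    symmetric bodies of dimensions $n$ and $n'$ is the convex hull of their polars, whose volume is
    $\binom{n+n'}{n}^{-1}$ times the product of the volumes of the polars.

    Now let $n \geq 1$ be arbitrary (the case $n=0$ is trivial), and put $\lambda = 6 + 1/\pi$. Apply \eqref{eq:finite}
    to the Cartesian power $P^r$, with $\ell = \lfloor rn/\lambda \rfloor$ and
    $s = rn - 6\ell = rn/(\pi\lambda) + O(1)$. By Stirling's formula,
    $$ \frac{\pi^s\, s!\, (\ell!)^6}{(rn)!}
       = \Bigl(\frac{\pi s}{rn}\Bigr)^s \Bigl(\frac{\ell}{rn}\Bigr)^{6\ell} e^{o(r)} = \lambda^{-rn} e^{o(r)}. $$
    Taking $r$th roots and letting $r \to \infty$ gives $M(P) \le \lambda^{-n} N(P)^3$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
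    Let $\gamma$ satisfy the hypothesis of Lemma~\ref{lem:fiber}. By Lemmas~\ref{lem:labels} and~\ref{lem:fiber}, each
    choice of labels is carried by a type $S$ which belongs to at least $\gamma^{d-k}$ faces of $C$. Different choices
    give different types, so all of these faces lie in different $W$-orbits.

    The orbit size $[W : W_{\Delta \setminus S}]$ is a product over the components of $\Delta$, and each factor is at
    least the weight of the corresponding label. For a component $A_n$ with label $(a,b)$, this holds because the
    stabilizer in $\mathfrak{S}_\nu$ lies in $\mathfrak{S}_a \times \mathfrak{S}_{b-a} \times \mathfrak{S}_{\nu-b}$.
    For $I_2(q)$, the four labels give factors $1,q,q,2q$ and have weights $1,3,3,6$. Summing over all choices of
    labels and using Lemma~\ref{lem:weights}, we obtain
    $$ N(C) \geq 3^k \gamma^{d-k}. $$

    If $d-k \le 5$, we may take $\gamma = 3$ by \cite{4d} and \cite[Theorem~1.1]{5d}. This proves (1).

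    A $j$-polytope $P$ with $P=-P$ has $M(P) = 2^{-j} j! \vol(P)\vol(P^\circ) \geq 2^j$ by \eqref{eq:mahler}. By
    Lemma~\ref{lem:volume}, we may thus always take $\gamma^3 = 12 + 2/\pi$, which proves (2). Kuperberg's bound gives
    $M(P) \geq (\pi/2)^j$ instead, and so $\gamma^3 = 3\pi + 1/2$.
\end{proof}

\end{document}
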